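\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\dv{\operatorname{div}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\rr{\mathfrak{r}}
\def\OO{\mathcal{O}}
\def\G{\mathcal{G}}
\def\B{\mathcal{B}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\begin{document}
\title{Uniform stability of Frobenius kernels and openness of quasi-$F^\infty$-split loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
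Let $R$ be an $F$-finite noetherian ring of characteristic $p>0$.
Quasi-$F^\infty$-splitting is defined by infinitely many open conditions, one for each iterate of the Frobenius map.
We prove that one of these conditions implies all the others, so that the quasi-$F^\infty$-split locus is open, if $R$ is a normal domain which is $\Q$-Gorenstein or, more generally, has a finitely generated anticanonical algebra.
The same holds for pairs, and for proper $R$-schemes with semiample anticanonical divisor.
These results follow from a Hartshorne--Speiser--Lyubeznik theorem for Witt vectors of infinite length.
It also shows that the $p$-power torsion in the Witt vector local cohomology of $R_\p$ is killed by a power of $p$ that does not depend on the prime ideal $\p$.
\end{abstract}
\maketitle

\section{Introduction}

We fix a prime number $p$ and an $F$-finite noetherian $\mathbb{F}_p$-algebra $R$.
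Yobuko \cite{Yob} introduced quasi-$F$-splitting, a weakening of Frobenius splitting in which the structure sheaf is replaced by the Witt vectors of some length $n$.
Tanaka, Witaszek and Yobuko \cite{TWY} defined $n$-quasi-$F^e$-splitting for every iterate $F^e$ of the Frobenius map.
A ring is called quasi-$F^\infty$-split if for every $e$ it is $n$-quasi-$F^e$-split for some $n$.
This notion is closely related to log canonicity; see \cite{STY} and the survey \cite{KTY}.
Unlike ordinary splittings, quasi-$F$-splittings cannot be composed.
Quasi-$F$-splitting does imply quasi-$F^\infty$-splitting for Gorenstein rings \cite[Theorem H]{KTT} and in dimension two \cite[Proposition 3.16]{STY}, but Baudin \cite{Ba} found a surface with trivial canonical bundle for which the global form of this implication fails.

For fixed $e$ the quasi-$F^e$-split locus is open.
The quasi-$F^\infty$-split locus is thus an intersection of countably many open sets.
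The problem we address is whether it is open, and whether it can be detected by a single $e$.
To our knowledge, this was known only in situations such as the two above, where $e=1$ suffices.
Our main result solves the problem for all $\Q$-Gorenstein rings, in any dimension and of any index, and for many other rings.
The terminology is recalled in Definition \ref{def split}.

\begin{thm}[Corollary \ref{affine}]\label{main}
Let $R$ be a normal domain and $\Delta$ an effective $\Q$-divisor on $\spec R$ with $\lfloor\Delta\rfloor=0$.
Suppose that $K_R+\Delta$ is $\Q$-Cartier or, more generally, that the $R$-algebra $\bigoplus_{k\ge0}R(\lfloor-k(K_R+\Delta)\rfloor)$ is finitely generated.
Let $U$ be the set of prime ideals at which $(R,\Delta)$ is quasi-$F^\infty$-split.
\begin{enumerate}[\rm(1)]
\item The set $U$ is open in $\spec R$.
\item There is an integer $e>0$ such that $U$ is the set of prime ideals at which $(R,\Delta)$ is quasi-$F^e$-split.
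\item There is an integer $b>0$ such that $(R,\Delta)$ is $bk$-quasi-$F^k$-split at $\p$ for all $k>0$ and all $\p\in U$.
\end{enumerate}
\end{thm}

Theorem \ref{global} gives the same conclusions for pairs $(X,\Delta)$ proper over $R$ with $-(K_X+\Delta)$ semiample.
Corollary \ref{injective} gives them for quasi-$F^\infty$-injectivity of an arbitrary reduced ring.
We do not know whether the finite generation hypothesis can be removed from Theorem \ref{main}.

All of these results come from the next theorem, which has no assumption on singularities.
For a proper $R$-scheme $X$, we write $H^i_\p(X,-)$ for the cohomology of $X\times_R\spec R_\p$ with supports in the fiber over $\p$.
If $X=\spec R$, this is the local cohomology of $R_\p$.

\begin{thm}[Corollary \ref{torsion}]\label{main2}
Let $X$ be a proper $R$-scheme.
Then there is an integer $e>0$ such that, for all integers $i$ and all prime ideals $\p$ of $R$, the $F$-power torsion, the $V$-power torsion and the $p$-power torsion of
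$$
H^i_\p(X,W\OO_X):=\varprojlim_n H^i_\p(X,W_n\OO_X)
$$
are killed by $F^e$, $V^e$ and $p^e$, respectively.
\end{thm}

The analogous assertion for $F$ acting on $H^i_\p(R_\p)$ is the theorem of Hartshorne--Speiser \cite{HS} and Lyubeznik \cite{L}, in the uniform version due to Gabber \cite[Lemma 13.1]{G}; see also Blickle--B\"ockle \cite{BB}.
That theorem gives a bound for each length $n$, but these bounds can tend to infinity with $n$; see Example \ref{elliptic}.
When $R$ is a perfect field, the boundedness of the $p$-power torsion is known; see \cite[Chapitre II]{I} and \cite[Section 2]{BBE}.
A related openness theorem, for Witt vector analogues of Serre's conditions, appears in \cite{W}.
Our proof follows Gabber's argument with supports and annihilators.
The new point is that this argument can be carried out for certain modules that are not finitely generated, by applying it to the dual of $V$ as well as to the dual of $F$.

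Section 2 fixes notation and sets up a duality for Witt vectors of all lengths at once.
In Section 3 we show that the images of the powers of the Cartier operator stabilize, and deduce Theorem \ref{main2} in a stronger form.
Section 4 contains the proof of Theorem \ref{main} and some examples.

\section{Definitions and lemmas}

Here we collect what we need about Witt vectors.
General references are \cite[Chapitre 0]{I} and \cite[Appendix]{LZ}.

Put $W=W(R)$ and $W_n=W_n(R)$.
We denote by $F\colon W_n\to W_n$ the Frobenius map, by $V\colon W_n\to W_{n+1}$ the Verschiebung, by $\rho\colon W_{n+1}\to W_n$ the restriction, and by $[a]$ the Teichm\"uller lift of $a\in R$.
One has $F[a]=[a]^p$, and $FV=VF=p$ on $W$.
The ring $W_n$ is noetherian, its spectrum is homeomorphic to $\spec R$, and its endomorphism $F$ is finite.
For a $W$-module $M$, let $F_*M$ be the group $M$ on which $W$ acts through $F$.

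\begin{dfn}
A $W$-module $M$ is \textit{discrete} if each of its elements is killed by $V^nW$ for some $n$.
For a prime ideal $\p$ of $R$, we denote by $M_\p$ the localization of $M$ with respect to $\{[s]\mid s\in R\setminus\p\}$, and we put $\supp M=\{\p\mid M_\p\ne0\}$.
\end{dfn}

A finitely generated discrete module is a finitely generated $W_n$-module for some $n$.
Hence it is noetherian and has closed support.
Since $(W_n)_\p=W_n(R_\p)$, the localization $M_\p$ of a discrete module is a discrete $W(R_\p)$-module.
The functor $F_*$ commutes with localization, and it preserves both discrete modules and finitely generated discrete modules.

The next notion will allow us to dualize over a single regular ring.

\begin{dfn}
A \textit{good presentation} of $R$ consists of a regular ring $A$ of finite Krull dimension and ring homomorphisms $\varphi\colon A\to A$ and $\lambda\colon A\to W$ with the following properties.
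\begin{enumerate}[\rm(1)]
\item One has $\lambda\varphi=F\lambda$, and the composite $A\to W\to R$ is surjective.
\item The $A$-module $\varphi_*A$ is free of finite rank, and $\Hom_A(\varphi_*A,A)$ is a free $\varphi_*A$-module of rank one.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lift}
The space $\spec R$ is covered by finitely many principal open subsets whose coordinate rings have good presentations.
\end{lem}

\begin{proof}
By \cite[Remark 13.6]{G}, the ring $R$ is a quotient of an $F$-finite regular ring $S$ of finite dimension.
In a local ring of $S$, a regular system of parameters and a lift of a $p$-basis of the residue field together form a $p$-basis, and this remains a $p$-basis on a neighborhood.
So we may assume that $S$ has a $p$-basis $x_1,\ldots,x_r$.
Then $S=A/pA$ for a $p$-adically complete and $p$-torsion-free ring $A$, and the Frobenius map of $S$ lifts to an endomorphism $\varphi$ of $A$; see \cite[Sections 1.1 and 1.2]{dJ}.
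The ring $A$ is regular of dimension $\dim S+1$.

Lifts of the monomials in the $x_i$ with exponents less than $p$ form a basis of $\varphi_*A$.
The $F_*S$-module $\Hom_S(F_*S,S)$ is freely generated by the map taking the coefficient of $(x_1\cdots x_r)^{p-1}$.
By Nakayama's lemma and a comparison of ranks, a lift of this map freely generates $\Hom_A(\varphi_*A,A)$.
Finally, by Dwork's lemma there is a ring homomorphism $A\to W(A)$ with ghost components $(\varphi^i)_{i\ge0}$, and it intertwines $\varphi$ and $F$.
Let $\lambda$ be its composite with $W(A)\to W(R)$.
\end{proof}

\begin{dfn}
Let $X$ be a proper $R$-scheme.
A \textit{Witt module} on $X$ is a coherent $W_n\OO_X$-module for some $n$.
For a Witt module $\G$ and a prime ideal $\p$ of $R$, we put $X_\p=X\times_R\spec R_\p$, and we denote by $H^i_\p(X,\G)$ the cohomology of $\G|_{X_\p}$ with supports in the fiber over $\p$.
For all $m,n>0$ there is an exact sequence of Witt modules
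\begin{equation}\label{basic}
0\to F^m_*W_n\OO_X\xrightarrow{V^m}W_{n+m}\OO_X\xrightarrow{\rho^n}W_m\OO_X\to0.
\end{equation}
\end{dfn}

\begin{lem}\label{duality}
Let $(A,\varphi,\lambda)$ be a good presentation of $R$, and let $X$ be a proper $R$-scheme.
There are contravariant $W$-linear functors $T^j$ $(j\in\Z)$ from Witt modules on $X$ to finitely generated discrete $W$-modules, all but finitely many of them zero, with the following properties.
\begin{enumerate}[\rm(1)]
\item A short exact sequence $0\to\G'\to\G\to\G''\to0$ induces a natural exact sequence
$$
\cdots\to T^j(\G'')\to T^j(\G)\to T^j(\G')\to T^{j+1}(\G'')\to\cdots.
$$
\item There is a natural isomorphism $\theta\colon T^j(F_*\G)\to F_*T^j(\G)$.
\item Let $\p$ be a prime ideal of $R$ and $\q$ its inverse image in $A$.
Put $h(\p)=\dim A_\q$, and let $E$ be the injective hull of the residue field of $A_\q$.
Then there is a natural isomorphism
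$$
H^i_\p(X,\G)\cong\Hom_{A_\q}(T^{h(\p)-i}(\G)_\p,E).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Fix a finite affine open cover of $X$.
Let $\check{C}(\G)$ be the alternating \v{C}ech complex of $\G$, regarded as a complex of $A$-modules through $\lambda$.
A Witt module has a finite filtration whose quotients are coherent $\OO_X$-modules, so $\check{C}(\G)$ has finitely generated cohomology over $A$.
Put $T^j(\G)=\Ext^j_A(\check{C}(\G),A)$.
This is a finitely generated $A$-module, and it vanishes for $j$ outside a range that does not depend on $\G$.
The ring $W$ acts on it by functoriality, extending the action of $A$.

Assertion (1) holds because $\check{C}$ is exact.
We have $\check{C}(F_*\G)=\varphi_*\check{C}(\G)$, and adjunction gives
$$
\mathbf{R}\Hom_A(\varphi_*\check{C}(\G),A)\cong\varphi_*\mathbf{R}\Hom_A(\check{C}(\G),\Hom_A(\varphi_*A,A)).
$$
Fixing a generator of $\Hom_A(\varphi_*A,A)$, we obtain $\theta$, which is $W$-linear by naturality.
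The map $\spec W_n\to\spec A$ is a homeomorphism onto a closed subset, so localizing a $W_n$-module at $\q$ is the same as localizing it at $\p$.
Hence (3) is local duality over the regular local ring $A_\q$.
\end{proof}

The last ingredient is the Witt divisorial sheaf of Tanaka \cite{T}.

\begin{dfn}
Let $X$ be a normal integral proper $R$-scheme with function field $K$, and let $D$ be a $\Q$-divisor on $X$.
The Witt module $W_n\OO_X(D)$ is the subsheaf of $W_n(K)$ consisting of the vectors $(a_0,\ldots,a_{n-1})$ such that $a_i$ is a section of $\OO_X(\lfloor p^iD\rfloor)$ for every $i$.
We write $\OO_X(D)=W_1\OO_X(D)$.
There are maps $\rho\colon W_{n+1}\OO_X(D)\to W_n\OO_X(D)$ and $F\colon W_n\OO_X(D)\to F_*W_n\OO_X(pD)$.
\end{dfn}

\section{The stability of the images of Cartier operators}

The aim of this section is Theorem \ref{uniform}, which controls the kernels of all powers of $F$ at all lengths and all prime ideals.
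We first study the class of modules that arises by dualizing Witt vector local cohomology.

\begin{dfn}
A \textit{Cartier module} is a discrete $W$-module $M$ with a $W$-linear map $C\colon F_*M\to M$.
It is \textit{admissible} if it is also equipped with a $W$-linear map $v\colon M\to F_*M$ such that:
\begin{enumerate}[\rm(1)]
\item $Cv=vC$ as additive endomorphisms of $M$;
\item every element of $M$ is killed by a power of $v$;
\item the kernel and the cokernel of $v\colon M\to F_*M$ are finitely generated.
\end{enumerate}
In this case we denote the kernel of $v^k$ by $M[k]$.
\end{dfn}

For $a\in R$ we have
$$
[a]\,C=C\,[a]^p\quad\text{and}\quad v\,[a]=[a]^p\,v.
$$
Both $C^eM$ and $M[k]$ are submodules of $M$.
Each $M[k]$ is finitely generated, because $v^k$ embeds $M[k+1]/M[k]$ into $F^k_*(M[1])$.
If $M$ is admissible, then so are $F_*M$ and $M_\p$, and the formation of $C^eM$ and $M[k]$ commutes with localization.

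\begin{lem}\label{v stable}
Let $M$ be admissible.
Then there is an integer $a>0$ such that $v^aM=v^{a+1}M$ and $M=M[a]+v^aM$.
\end{lem}

\begin{proof}
The images of the $M[k]$ in the noetherian module $F_*M/vM$ form an ascending chain of submodules whose union is the whole module.
So $M=M[a]+vM$ for some $a>0$.
Applying $v^a$ gives $v^aM=v^{a+1}M$.
Hence $v^aM=v^{2a}M$, which implies $M=M[a]+v^aM$.
\end{proof}

In the finitely generated case, the proof of the next lemma is that of \cite[Lemma 13.1]{G}.

\begin{lem}\label{two cases}
Let $M$ be a Cartier module.
Suppose that $M$ is finitely generated, or that $M$ is admissible and $v$ is surjective.
Then $C^eM=C^{e+1}M$ for some $e$.
\end{lem}

\begin{proof}
Put $L=M$ in the first case and $L=M[1]$ in the second, so that $L$ is finitely generated.
Set
$$
M_e=C^eM,\qquad L_e=L\cap M_e,\qquad N_e=M_e/M_{e+1}.
$$
We claim that the following hold for $M$, and hence also for its localizations.
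\begin{enumerate}[\rm(i)]
\item One has $N_e=0$ if and only if $L_e=L_{e+1}$.
\item If $a\in R$ and $[a]$ kills $L_e/L_{e+1}$, then $[a]^2$ kills $N_e$.
\end{enumerate}
This is clear in the first case.
In the second case $v$ maps $M_{e+1}$ onto itself, and so $L_e/L_{e+1}$ is the kernel of $v$ on $N_e$.
Since $v$ is locally nilpotent, we get (i).
To prove (ii), take $u\in N_e$ and use induction on the least $k$ with $v^ku=0$.
If $k>0$, then $[a]^2vu=0$ by the induction hypothesis, and therefore $v([a]u)=[a]^pvu=0$.
Thus $[a]u$ lies in $L_e/L_{e+1}$, and $[a]^2u=0$.

By (i), the set $\supp N_e=\supp(L_e/L_{e+1})$ is closed.
As $C$ induces a surjection $F_*N_e\to N_{e+1}$, these sets form a descending chain.
Hence they are equal to a fixed closed set $Z$ for all $e\ge e_0$, and it suffices to show that $Z$ is empty.

Assume that it is not.
Localizing at a minimal element of $Z$, we may assume that $(R,\m)$ is local and $Z=\{\m\}$.
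By (ii), there is an $\m$-primary ideal $(b_1,\ldots,b_r)$ such that each $[b_i]$ kills $N_{e_0}$.
For $b=b_i$ we have
$$
[b]^2M_{e_0}\subseteq[b]\,C(M_{e_0})=C([b]^pM_{e_0})\subseteq C([b]^2M_{e_0}).
$$
Iterating this inclusion, we see that $[b]^2M_{e_0}\subseteq M_e$ for all $e$.
So the finitely generated discrete module $L_{e_0}/\bigcap_eL_e$ is killed by $[b_1]^2,\ldots,[b_r]^2$, and it has finite length.
Consequently $L_e=L_{e+1}$ for some $e\ge e_0$.
By (i), this contradicts $\m\in Z$.
\end{proof}

Combining the two cases, we can treat every admissible module.

\begin{prop}\label{C stable}
Let $M$ be admissible.
Then $C^eM=C^{e+1}M$ for some $e$.
\end{prop}

\begin{proof}
Take $a$ as in Lemma \ref{v stable} and put $P=v^aM$.
This need not be a submodule of $M$, but it is a submodule of $F^a_*M$, stable under $C$ and $v$.
It is admissible, and $vP=P$.
The Cartier module $F^a_*M/P$ is a quotient of $F^a_*(M[a])$, so it is finitely generated.
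By Lemma \ref{two cases}, there are integers $s$ and $t$ such that
$$
C^sP=C^{s+1}P\quad\text{and}\quad C^tM+P=C^{t+1}M+P.
$$
Then $C^{s+t}M\subseteq C^{s+t+1}M+C^sP$, and $C^sP=C^{s+t+1}P$ is contained in $C^{s+t+1}M$.
So we can take $e=s+t$.
\end{proof}

The following lemma is the source of the linear bounds in our results.

\begin{lem}\label{linear}
Let $M$ be admissible with $CM=M$.
Then there is an integer $c>0$ such that $M[n]\subseteq C(M[n+c])$ for all $n\ge0$.
\end{lem}

\begin{proof}
Take $a$ as in Lemma \ref{v stable}.
The finitely generated module $M[a+1]$ lies in the union of the submodules $C(M[c])$, and hence in one of them.
For this $c$, the assertion holds when $n\le a+1$.
We proceed by induction on $n$.

Let $n>a+1$ and $u\in M[n]$.
As $v^{n-1-a}u$ belongs to $M[a+1]$, it equals $Cw$ for some $w\in M[c]$.
Since $v^aM=v^{n-1}M$, we can write $v^aw=v^{n-1}w'$, and then $w'\in M[n+c]$.
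We have
$$
v^{n-1}(u-Cw')=v^aCw-Cv^aw=0.
$$
The induction hypothesis shows that $u-Cw'$ is in $C(M[n-1+c])$.
Hence $u\in C(M[n+c])$.
\end{proof}

We now construct the admissible modules attached to a proper scheme.

\begin{lem}\label{construction}
Suppose that $R$ has a good presentation, and let $X$ be a proper $R$-scheme.
Put $M^j_n=T^j(W_n\OO_X)$ and $M^j=\varinjlim_nM^j_n$, where the transition maps are $T^j(\rho)$.
Define
$$
C=T^j(F)\,\theta^{-1}\colon F_*M^j_n\to M^j_n\quad\text{and}\quad v=\theta\,T^j(V)\colon M^j_{n+1}\to F_*M^j_n.
$$
\begin{enumerate}[\rm(1)]
\item These maps make $M^j$ admissible, and the image of $M^j_m$ in $M^j$ is $M^j[m]$.
\item There is an integer $a>0$ such that, for all $j$ and $m$, an element of $M^j_m$ that vanishes in $M^j$ already vanishes in $M^j_{m+a}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the naturality of $\theta$, the maps $C$ and $v$ commute with the transition maps, and both $Cv$ and $vC$ are induced by $VF\colon W_n\OO_X\to W_{n+1}\OO_X$.
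For the same reason, $C^k$ and $v^k$ correspond to $T^j(F^k)$ and $T^j(V^k)$ under the iterates of $\theta$.
Apply Lemma \ref{duality} (1) to (\ref{basic}) and pass to the direct limit over $n$.
This gives an exact sequence
$$
M^{j-1}\xrightarrow{v^m}F^m_*M^{j-1}\xrightarrow{\partial_m}M^j_m\to M^j\xrightarrow{v^m}F^m_*M^j\to M^{j+1}_m.
$$
Thus the image of $M^j_m$ is $M^j[m]$, and so $v$ is locally nilpotent.
The case $m=1$ shows that the kernel and the cokernel of $v$ are finitely generated.
This proves (1).

Only finitely many $M^j$ are nonzero.
By Lemma \ref{v stable}, we can choose $a>0$ such that $v^aM^j=v^{a+1}M^j$ for all $j$.
The maps $V^a$, $\mathrm{id}$ and $\rho^a$ define a morphism from the sequence (\ref{basic}) for the pair $(m+a,n)$ to the one for the pair $(m,n+a)$.
Hence the composite of $\partial_m$ with $M^j_m\to M^j_{m+a}$ is $\partial_{m+a}v^a$.
It is zero, because $v^aM^{j-1}=v^{m+a}M^{j-1}$ and $\partial_{m+a}v^{m+a}=0$.
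As the image of $\partial_m$ is the kernel of $M^j_m\to M^j$, we obtain (2).
\end{proof}

\begin{thm}\label{uniform}
Let $X$ be a proper $R$-scheme.
Then there are integers $e,c>0$ such that the implication
$$
F^kx=0\quad\Longrightarrow\quad F^e\rho^{ck}x=0
$$
holds for all integers $n,k>0$ and $i$, all prime ideals $\p$ of $R$, and all $x\in H^i_\p(X,W_{n+ck}\OO_X)$.
\end{thm}

\begin{proof}
The assertion remains true when $e$ and $c$ are increased.
So by Lemma \ref{lift} we may assume that $R$ has a good presentation.
We use the notation of Lemma \ref{construction}.

By Proposition \ref{C stable}, there is $e>0$ such that $P^j:=C^eM^j$ satisfies $CP^j=P^j$ for all $j$.
The module $P^j$ is admissible, since it is both a submodule of $M^j$ and a quotient of $F^e_*M^j$.
By Lemma \ref{linear}, there is $c_0>0$ such that
$$
P^j[n]\subseteq C^k(P^j[n+c_0k])
$$
for all $j$, $n$ and $k$.
Put $c=c_0+a$, where $a$ is the integer in Lemma \ref{construction} (2).

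Let $u\in M^j_n$.
The image of $C^eu$ in $M^j$ lies in $P^j[n]$.
By Lemma \ref{construction} (1), there is $w\in M^j_{n+c_0k}$ such that $C^eu$ and $C^kw$ have the same image in $M^j$.
As $n+ck\ge n+c_0k+a$, they have the same image in $M^j_{n+ck}$.
Therefore the image of $C^eM^j_n$ in $M^j_{n+ck}$ is contained in $C^kM^j_{n+ck}$.
In other words, for the two maps
$$
F^e\rho^{ck}\colon W_{n+ck}\OO_X\to F^e_*W_n\OO_X\quad\text{and}\quad F^k\colon W_{n+ck}\OO_X\to F^k_*W_{n+ck}\OO_X,
$$
the image of $T^j(F^e\rho^{ck})$ is contained in the image of $T^j(F^k)$ for every $j$.
Lemma \ref{duality} (3) turns this into the asserted inclusion of kernels at every prime ideal.
\end{proof}

\begin{cor}\label{torsion}
Let $X$ be a proper $R$-scheme.
Then there is an integer $e>0$ such that, for all $i$ and $\p$, the $F$-power torsion, the $V$-power torsion and the $p$-power torsion of $H^i_\p(X,W\OO_X)$ are killed by $F^e$, $V^e$ and $p^e$, respectively.
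\end{cor}

\begin{proof}
We may assume that $R$ has a good presentation.
Choose $e$ as in Theorem \ref{uniform}, so large that $v^eM^j=v^{e+1}M^j$ for all $j$.
The assertion for $F$ follows from that theorem by passing to the inverse limit.

Consider the maps $V^{e+1}\colon F^{e+1}_*W\OO_X\to W\OO_X$ and $V^e\colon F^{e+1}_*W\OO_X\to F_*W\OO_X$, regarded as maps of inverse systems.
Applying $\varinjlim T^j$, we get two maps into $F^{e+1}_*M^j$, with images $v^{e+1}M^j$ and $v^eM^j$.
These images coincide.
By Lemma \ref{duality} (3), the operators $V^{e+1}$ and $V^e$ have the same kernel on $H^i_\p(X,W\OO_X)$.

Finally, suppose that $p^kx=F^kV^kx=0$.
Then $V^kF^ex=F^eV^kx=0$, and hence $p^ex=V^eF^ex=0$.
\end{proof}

\section{Openness of quasi-$F^\infty$-split loci}

We now turn to the main theorem.
The first step is to extend Theorem \ref{uniform} to Witt divisorial sheaves.
A $\Q$-divisor on a normal integral proper $R$-scheme is called \textit{semiample} if some positive multiple of it is Cartier and globally generated.
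On $\spec R$, every $\Q$-Cartier $\Q$-divisor is semiample.

\begin{prop}\label{divisor}
Let $X$ be a normal integral proper $R$-scheme, and let $D$ be a $\Q$-divisor on $X$ such that $-D$ is semiample.
Then there are integers $e,c>0$ such that $F^kx=0$ implies $F^e\rho^{ck}x=0$ for all $n,k>0$, all $i$, all $\p$, and all $x\in H^i_\p(X,W_{n+ck}\OO_X(D))$.
\end{prop}

\begin{proof}
Choose $m>0$ such that $\mathcal{L}=\OO_X(-mD)$ is invertible and generated by global sections $t_1,\ldots,t_r$.
With an indeterminate $z$, put
$$
\B=\bigoplus_{u\in\Z}\OO_X(-uD)z^u,\qquad\B^+=\bigoplus_{u\ge0}\OO_X(-uD)z^u,\qquad Y=\spec_X\B^+.
$$
The scheme $Y$ is finite over $\spec_X(\operatorname{Sym}\mathcal{L})$, and the sections $t_i$ embed the latter as a closed subscheme of $X\times\mathbb{A}^r$.
Thus $Y$ is proper over the $F$-finite ring $R'=R[y_1,\ldots,y_r]$, where $y_i$ acts as $t_iz^m$.
Let $e$ and $c$ be the integers given by Theorem \ref{uniform} for $Y$ and $R'$.

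The complement of the closed subset $\{y_1=\cdots=y_r=0\}$ of $Y$ is $\spec_X\B$.
Both $Y$ and this complement are affine over $X$, and $W_n\B^+\to W_n\B$ is injective.
Hence, for the prime ideal $\p'=(\p,y_1,\ldots,y_r)$ of $R'$, there are isomorphisms
\begin{equation}\label{cone}
H^{i+1}_{\p'}(Y,W_n\OO_Y)\cong H^i_\p(X,W_n\B/W_n\B^+)
\end{equation}
that commute with $F$ and $\rho$.

For $\ell\in\Z[1/p]$, let $(W_n\B)_\ell$ consist of the vectors $(b_0,\ldots,b_{n-1})$ with $b_s\in\B_{p^s\ell}$ for all $s$, where $\B_u=0$ for $u\notin\Z$.
This is a subsheaf of groups, because the polynomials defining the addition of Witt vectors are isobaric.
Induction on $n$, using the filtration by the images of the powers of $V$, shows that $W_n\B=\bigoplus_\ell(W_n\B)_\ell$.
The map $\rho$ preserves this grading, the map $F$ multiplies degrees by $p$, and $W_n\B^+$ is the sum of the parts of nonnegative degree.
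For each $s\ge0$, multiplication by $[z]^{-p^s}$ identifies $W_n\OO_X(p^sD)$ with $(W_n\B)_{-p^s}$.

It follows that the groups $H^i_\p(X,W_n\OO_X(p^sD))$ are direct summands of (\ref{cone}), and that their inclusions commute with $F$ and $\rho$.
So $e$ and $c$ have the required property.
\end{proof}

The definition below is the local cohomology form of the one in \cite[Section 3]{TWY}; see also \cite[Section 4]{KTY}.

\begin{dfn}\label{def split}
Let $R$ be a domain, and let $X$ be a normal integral scheme which is proper and surjective over $\spec R$.
Let $\Delta$ be an effective $\Q$-divisor on $X$ with $\lfloor\Delta\rfloor=0$, and put $D=K_X+\Delta$.
We denote by $Q^e_n$ the pushout of
$$
\OO_X(D)\xleftarrow{\ \rho^{n-1}\ }W_n\OO_X(D)\xrightarrow{\ F^e\ }F^e_*W_n\OO_X(p^eD).
$$
Let $\p$ be a prime ideal of $R$, and put $d=\dim X_\p$.
The pair $(X,\Delta)$ is \textit{$n$-quasi-$F^e$-split at $\p$} if the map $H^d_\p(X,\OO_X(D))\to H^d_\p(X,Q^e_n)$ is injective.
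It is \textit{quasi-$F^e$-split at $\p$} if this holds for some $n$, and \textit{quasi-$F^\infty$-split at $\p$} if it is quasi-$F^e$-split at $\p$ for all $e>0$.
When $X=\spec R$, we write $(R,\Delta)$ for $(X,\Delta)$.
\end{dfn}

\begin{lem}\label{finite level}
In the situation of {\rm Definition \ref{def split}}, let $U^e_n$ be the set of prime ideals at which $(X,\Delta)$ is $n$-quasi-$F^e$-split.
\begin{enumerate}[\rm(1)]
\item A prime ideal $\p$ belongs to $U^e_n$ if and only if $\rho^{n-1}x=0$ for every $x\in H^d_\p(X,W_n\OO_X(D))$ with $F^ex=0$.
\item The set $U^e_n$ is open, and $U^{e+1}_n\subseteq U^e_n\subseteq U^e_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): The functor $H^d_\p(X,-)$ is right exact by Grothendieck's vanishing theorem, so it preserves pushouts.
Hence the kernel of the map in Definition \ref{def split} is the image of the kernel of $F^e$ under $\rho^{n-1}$.

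(2): The inclusions follow from (1).
For the openness, we may assume that $R$ has a good presentation $(A,\varphi,\lambda)$.
The difference $h(\p)-\dim R_\p$ is the height of the kernel of $A\to R$.
By the dimension formula, $\dim X_\p-\dim R_\p$ is the transcendence degree of the function field of $X$ over $R$.
So $j=h(\p)-\dim X_\p$ does not depend on $\p$.
By Lemma \ref{duality} (3), the set $U^e_n$ is the complement of the support of the cokernel of $T^j(Q^e_n)\to T^j(\OO_X(D))$, and this cokernel is finitely generated.
\end{proof}

\begin{thm}\label{global}
In the situation of {\rm Definition \ref{def split}}, suppose that $-(K_X+\Delta)$ is semiample.
Let $U$ be the set of prime ideals of $R$ at which $(X,\Delta)$ is quasi-$F^\infty$-split.
\begin{enumerate}[\rm(1)]
\item The set $U$ is open in $\spec R$.
\item There is an integer $e>0$ such that $U$ is the set of prime ideals at which $(X,\Delta)$ is quasi-$F^e$-split.
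\item There is an integer $b>0$ such that $(X,\Delta)$ is $bk$-quasi-$F^k$-split at $\p$ for all $k>0$ and all $\p\in U$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $e$ and $c$ as in Proposition \ref{divisor} for $D=K_X+\Delta$.
We claim that
\begin{equation}\label{inclusion}
U^e_n\subseteq U^k_{n+ck}\qquad\text{for all }n,k>0.
\end{equation}
Let $\p\in U^e_n$, and let $x\in H^d_\p(X,W_{n+ck}\OO_X(D))$ satisfy $F^kx=0$.
Then $F^e\rho^{ck}x=0$, and so $\rho^{n-1}\rho^{ck}x=0$ by Lemma \ref{finite level} (1).
The same lemma now shows that $\p\in U^k_{n+ck}$.

The open sets $U^e_n$ increase with $n$.
Since $\spec R$ is noetherian, their union is $U^e_{n_0}$ for some $n_0$.
By definition $U$ is contained in this union, and the reverse inclusion follows from (\ref{inclusion}).
This proves (1) and (2).
Moreover, we have $U\subseteq U^k_{n_0+ck}\subseteq U^k_{(n_0+c)k}$ for all $k>0$, which gives (3).
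\end{proof}

Our main theorem is obtained by applying this result to a small modification of $\spec R$.

\begin{cor}\label{affine}
Let $R$ be a normal domain and $\Delta$ an effective $\Q$-divisor on $\spec R$ with $\lfloor\Delta\rfloor=0$.
Put $D=K_R+\Delta$, and suppose that the $R$-algebra $S=\bigoplus_{k\ge0}R(\lfloor-kD\rfloor)$ is finitely generated.
Then the three assertions of {\rm Theorem \ref{global}} hold for $(R,\Delta)$.
\end{cor}

\begin{proof}
If $D$ is $\Q$-Cartier, this is the case $X=\spec R$ of Theorem \ref{global}.
In general, let $\pi\colon X=\operatorname{Proj}S\to\spec R$ be the natural morphism.
Then $X$ is normal, $\pi$ is projective and birational, its exceptional locus has codimension at least two, and the strict transform of $-D$ is $\Q$-Cartier and $\pi$-ample; see \cite[Lemma 6.2]{KM}.
Let $\Delta_X$ be the strict transform of $\Delta$, and put $D_X=K_X+\Delta_X$.
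Theorem \ref{global} applies to $(X,\Delta_X)$.
It is therefore enough to show that the sets $U^e_n$ are the same for the two pairs.

We may assume that $(R,\p)$ is local of dimension $d$.
Put $\G=W_n\OO_X(p^sD_X)$, where $s\ge0$.
As $\pi$ has no exceptional divisor, $\pi_*\G=W_n\OO_{\spec R}(p^sD)$.
Suppose that $q\ge1$ and that $\rr$ is in the support of $R^q\pi_*\G$.
Then the fiber over $\rr$ has a component of dimension at least $q$.
Its closure lies in the exceptional locus, so $\dim R/\rr+q\le d-2$.
Thus $H^i_\p(R^q\pi_*\G)=0$ whenever $q\ge1$ and $i+q\ge d-1$.
The Leray spectral sequence shows that the natural map $H^d_\p(\pi_*\G)\to H^d_\p(X,\G)$ is an isomorphism.
These isomorphisms commute with $F$ and $\rho$, and Lemma \ref{finite level} (1) completes the proof.
\end{proof}

No hypothesis on the canonical module is needed for the corresponding injectivity condition.
Let $R$ be reduced, and let $\overline{Q}{}^e_n$ be the pushout of $\rho^{n-1}\colon W_n\to R$ and $F^e\colon W_n\to F^e_*W_n$.
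We say that $R$ is \textit{$n$-quasi-$F^e$-injective at $\p$} if the map $H^i_\p(R_\p)\to H^i_\p((\overline{Q}{}^e_n)_\p)$ is injective for all $i$; compare \cite[Section 4]{KTY}.
Quasi-$F^e$-injectivity and quasi-$F^\infty$-injectivity are defined from this as in Definition \ref{def split}.

\begin{cor}\label{injective}
Let $R$ be reduced.
Then the three assertions of {\rm Theorem \ref{global}} hold for $R$ with ``split'' replaced by ``injective''.
In particular, the quasi-$F^\infty$-injective locus of $R$ is open.
\end{cor}

\begin{proof}
Since $R$ is reduced, $F$ is injective on $W_n$, and there is an exact sequence
$$
0\to W_n\to R\oplus F^e_*W_n\to\overline{Q}{}^e_n\to0.
$$
Hence the criterion of Lemma \ref{finite level} (1) holds, with $d$ replaced by all integers $i$.
Suppose that $R$ has a good presentation, as we may.
The $n$-quasi-$F^e$-injective locus is the complement of the union of the supports of the cokernels of $T^j(\overline{Q}{}^e_n)\to T^j(R)$ for $j\in\Z$, so it is open.
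The proof of Theorem \ref{global} now applies, with Theorem \ref{uniform} in place of Proposition \ref{divisor}.
\end{proof}

The two examples below show that the linear growth in our results cannot be improved, and that $e=1$ is not always enough.

\begin{ex}\label{elliptic}
Let $R$ be an algebraically closed field and $X$ a supersingular elliptic curve over $R$.
Put $H=H^1(X,W\OO_X)$.
The operators $F$ and $V$ are injective on $H$, one has $FH=VH$, the quotient $H/VH$ has dimension one, and $H^1(X,W_n\OO_X)=H/V^nH$.
So $F^k$ maps $H\setminus VH$ into $V^kH\setminus V^{k+1}H$.

It follows that $F$ is nilpotent of order exactly $n$ on $H^1(X,W_n\OO_X)$.
Thus no single power of $F$ kills the $F$-power torsion at all finite lengths, and the restriction map cannot be omitted from Theorem \ref{uniform}.
By Lemma \ref{finite level} (1), the curve $X$ is $n$-quasi-$F^k$-split if and only if $n\ge k+1$.
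Hence the bound in Theorem \ref{global} (3) has the best possible order in $k$.
\end{ex}

\begin{ex}
Let $X$ be the surface with trivial canonical bundle constructed in \cite{Ba}, and let $R$ be its ground field.
Theorem \ref{global} applies to $(X,0)$.
As $X$ is quasi-$F$-split but not quasi-$F^\infty$-split, the integer $e$ in that theorem must be at least two.
\end{ex}

We end by explaining how the known result for Gorenstein rings fits into our argument.

\begin{rmk}
Let $(R,\m)$ be a Gorenstein normal local domain of dimension $d$ which is quasi-$F$-split.
It has a good presentation by Lemma \ref{lift}.
Put $j=h(\m)-d$, and let $M=M^j$ be the module of Lemma \ref{construction} for $X=\spec R$.
The cokernel of $v$ embeds into $T^{j+1}(R)$, which is zero because $H^{d-1}_\m(R)=0$.
So $v$ is surjective.
Quasi-$F$-splitting implies $M[1]\subseteq CM$, and assertion (i) in the proof of Lemma \ref{two cases} then gives $M=CM$.
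The proof of Theorem \ref{uniform} therefore works with $e=0$ in degree $i=d$, and $R$ is quasi-$F^\infty$-split by Lemma \ref{finite level} (1).
This recovers the implication from \cite[Theorem H]{KTT} quoted in the introduction.
\end{rmk}

\end{document}
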